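\documentclass[11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathbf i}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sk}{\mathcal S}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\widehat{\mathcal G}}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\tri}{\mathcal T}
\newcommand{\DD}{\boldsymbol\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ser}{\Z(\!(q^{1/2})\!)}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\qtr}{\widehat{tr}}
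\DeclareMathOperator{\ttr}{\widetilde{tr}}

\begin{document}

\title{A short construction of the 3d-index of the skein module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Yu extended the 3d-index of Dimofte--Gaiotto--Gukov to the even
skein module of a cusped hyperbolic 3-manifold by means of the 3d-quantum trace map.
We give a simpler proof of their theorem, including the behavior under Pachner moves
and the action of peripheral curves. The skein theory comes down to two elementary
lemmas about arcs on a surface, and convergence follows from that of the ordinary
index by Dickson's lemma.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Links, the quantum trace and the 3d-index}

This paper is about a $q$-series invariant of links in a cusped hyperbolic
3-manifold. Its origin is the 3d-index of Dimofte--Gaiotto--Gukov~\cite{DGG}, a
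lattice sum attached to an ideal triangulation and a peripheral homology class. That
sum converges exactly when the triangulation is 1-efficient, and it yields a
topological invariant of cusped hyperbolic manifolds~\cite{Ga,GHRS}.

Agarwal--Gang--Lee--Romo~\cite{AGLR} predicted on physical grounds that the index
extends to the Kauffman bracket skein module. The extension was to be computed by a
quantum trace map, which writes a link in terms of the quantized shapes of the
tetrahedra. Such maps were constructed by Garoufalidis--Yu~\cite{GY1} and
Panitch--Park~\cite{PP1}, and Chen--Kricker~\cite{CK} have since given a third
construction and compared the first two. The prediction itself was proved by
Garoufalidis--Yu~\cite{GY2}. Our aim is a simpler proof of their result.

\subsection{Results}

Throughout, $M$ is a connected, oriented, cusped hyperbolic 3-manifold, identified
with its compact core. As in~\cite{GY2}, we assume that
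\begin{equation}\label{H}
H_1(\partial M;\Z/2)\longrightarrow H_1(M;\Z/2)\quad\text{is onto.}
\end{equation}
Let $\mathcal X_M$ be the canonical set of ideal triangulations built from the
Epstein--Penner decomposition in~\cite[Sec.~6]{GHRS}. Its members are 1-efficient.
Any two are connected, through 1-efficient triangulations, by 3--2 and 2--0 moves and
their inverses.

The skein algebra $\Sk(\partial M)$ acts on the skein module $\Sk(M)$, and it embeds
in a quantum torus $\TT_\partial$ with basis $m_\gamma$, $\gamma\in H_1(\partial M;\Z)$.
Let $\KK$ be the kernel of $H_1(\partial M;\Z)\to H_1(M;\Z/2)$ and let $\Sk^\ev(M)$ be
the even skein module. Write $\Sk^\ev_\partial(M)$ for the $\Z[q^{\pm1/2}]$-span, in
$\TT_\partial\otimes_{\Sk(\partial M)}\Sk(M)$, of the elements $m_\gamma\otimes\alpha$
with $\gamma\in\KK$ and $\alpha\in\Sk^\ev(M)$.

\begin{theorem}[Garoufalidis--Yu]\label{thm.1}
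There is a $\Z[q^{\pm1/2}]$-linear map $I_M:\Sk^\ev(M)\to\ser$, depending only on
$M$, with the following properties.
\begin{itemize}
\item[(a)] It extends to $\Sk^\ev_\partial(M)$ so that
$I_M(m_\gamma\otimes\emptyset)=I^{\mathrm{DGG}}_M(\gamma)$ for all $\gamma\in\KK$.
\item[(b)] It factors through the quantum trace $\qtr_\tri$ of every
$\tri\in\mathcal X_M$.
\end{itemize}
\end{theorem}

For $\gamma=2e\mu-2m\lambda$, the element $m_\gamma$ is the Weyl-ordered monomial
$m_\lambda^{-2m}m_\mu^{2e}$, and $I^{\mathrm{DGG}}_M(\gamma)$ is the series
$I^{\mathrm{DGG}}_M(m,e)$. As in~\cite{GY2}, the extension in (a) is made with a chosen
triangulation, and $I_M$ comes from a statement about the even quantum gluing modules
$\GG^\ev(\tri)$.

\begin{theorem}[Garoufalidis--Yu]\label{thm.2}
For every 1-efficient triangulation $\tri$ of $M$, the quantum trace maps $\Sk^\ev(M)$
into $\GG^\ev(\tri)$, and there is a map $I_\tri:\GG^\ev(\tri)\to\ser$. For a 3--2 move
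$\tri_3\to\tri_2$ or a 2--0 move $\tri_2\to\tri_0$ between 1-efficient triangulations,
there are maps $\phi_{3,2}:\GG^\ev(\tri_2)\to\GG^\ev(\tri_3)$ and
$\phi_{2,0}:\GG^\ev(\tri_0)\to\GG^\ev(\tri_2)$ such that, on the even modules,
\begin{align*}
\phi_{3,2}\circ\qtr_{\tri_2}&=\qtr_{\tri_3},& I_{\tri_3}\circ\phi_{3,2}&=I_{\tri_2},\\
\phi_{2,0}\circ\qtr_{\tri_0}&=\qtr_{\tri_2},& I_{\tri_2}\circ\phi_{2,0}&=I_{\tri_0}.
\end{align*}
\end{theorem}

Two remarks compare our proof with the earlier one.

\begin{remark}
The simplifications are these.
\begin{enumerate}
\item One normal form for crossingless diagrams (Lemma~\ref{lem.normal}) gives both
the evenness of the trace and its behavior under 3--2 moves. It replaces the coalgebra
of the annulus and the spin gradings of tangles.
\item The corner relations are imposed below a diagram, but three of the four also
hold above it (Lemma~\ref{lem.corner}). A pigeonhole count then leaves two terms in
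the state sum of a peripheral curve. This replaces the appendix of~\cite{GY2} and its
division of curves into two types.
\item The gluing module is treated as the coinvariants of an abelian group, and the
index as a sum over a group. No independent edges or adapted lattice bases are chosen.
\item Convergence follows from that of the ordinary index by one inequality, without
further normal surface theory.
\end{enumerate}
\end{remark}

\begin{remark}
The outline of the proof and the maps $I_\tri$, $\phi_{3,2}$, $\phi_{2,0}$ are those
of~\cite{GY2}. So are the two short computations with Lagrangians in
Section~\ref{sec.moves}, the use of the pentagon and quadratic identities, and the idea
that a peripheral curve acts triangularly. No result of~\cite{GY2} is assumed. We quote
the construction of the trace~\cite{GY1}, the known theory of the ordinary index, and
standard facts about skein algebras and gluing equations.

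Lemma~\ref{lem.normal} is a variant, with control of the coefficients, of a spanning
argument of L\^e--Yu~\cite{LY}. Lemma~\ref{lem.corner} builds on the treatment of bad
arcs by Costantino--L\^e~\cite[Sec.~7]{CL} and on the twisting relations
of~\cite[Lemma~4.14]{GY1}. The commutativity of corner arcs for the twisted product
also appears in~\cite{CK}. The convergence argument is a relative of those
in~\cite[Sec.~8]{GHHR}. For the trace of~\cite{PP1}, naturality under 2--3 moves is
proved in~\cite{PP2}.
\end{remark}

\section{Skein modules}

This section fixes conventions and proves the lemmas on diagrams that are used later.
Put
\[
A=q^{1/4},\qquad \tau=\ii A,\qquad R=\Z[\ii][A^{\pm1/2}],\qquad R_0=\Z[q^{\pm1/2}],
\]
so that $\tau^2=-q^{1/2}$. Skein modules are taken over $R$ with Kauffman parameter
$A$. Our conventions are those of~\cite{GY2}, except that edges and states are always
listed along the boundary orientation.

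\subsection{Stated skein algebras}

Let $F$ be an oriented surface with three \emph{punctures} removed from each boundary
circle. The remaining intervals are its \emph{boundary edges}. A \emph{stated diagram}
is a tangle diagram with a sign (\emph{state}) at each endpoint and a height order on
the endpoints of each boundary edge. Such diagrams span L\^e's stated skein algebra
$\Sk(F)$~\cite{Le}, in which $\alpha\cup\beta$ is $\alpha$ stacked above $\beta$.

Consider two endpoints on one boundary edge that are consecutive in height, the first
with state $\mu$ and the second with state $\nu$. Write $(\mu,\nu)^\uparrow$ if the
second is the higher, and $(\mu,\nu)^\downarrow$ otherwise. Besides the Kauffman
relations we have the following.
\begin{itemize}
\item[(R1)] A trivial arc with ends $(\mu,\nu)^\uparrow$ equals $A^{-1/2}$ for $(-,+)$,
$-A^{-5/2}$ for $(+,-)$, and $0$ otherwise.
\item[(R2)] A strand passing near a boundary edge can be cut there. It equals
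$A^{1/2}(+,-)^\uparrow-A^{5/2}(-,+)^\uparrow$.
\item[(R3)] $(\mu,\nu)^\uparrow=A^{\mu\nu}(\mu,\nu)^\downarrow
+\delta_{\mu>\nu}(A-A^{-3})(\nu,\mu)^\downarrow$.
\end{itemize}
The first two are defining relations, and the third is~\cite[Lemma~2.4]{Le}.

The \emph{degree} $d(\alpha)$ lists the sum of the states on each boundary edge, so it
has one block $\Z^3$ for each boundary circle. On any sum of copies of $\Z^3$ put
\[
\omega(x,y)=x^t\Omega y,\qquad
\Omega=\bigoplus\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\]
The \emph{twisted product} of~\cite{GY1} is
\begin{equation}\label{eq.dot}
\alpha\cdot\beta=A^{\omega(d(\alpha),d(\beta))/2}\,\alpha\cup\beta .
\end{equation}

Cut a surface along a closed curve carrying three punctures, and sum over matching
states at the new endpoints. This is the splitting map $\Theta$, a homomorphism for
$\cup$~\cite{Le}. The two new circles have equal degrees and opposite orientations, so
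their contributions to~\eqref{eq.dot} cancel. Hence $\Theta$ is a homomorphism for the
twisted product too.

\subsection{A normal form}\label{sub.normal}

A \emph{corner arc} is a small arc around a puncture. Let $b_1,\dots,b_n$ be disjoint
arcs, each joining two different boundary edges, with all corner arcs included and
listed last. Suppose that $F$ is an open regular neighborhood of these arcs and the
boundary edges. Thus $F$ consists of a half-disc at each boundary edge and a band along
each arc.

An \emph{inversion} of a diagram $D$ is a pair of endpoints on one boundary edge of
which the second is the lower. Put
\[
w(D)=\tfrac14\#\{\text{endpoints}\}+\#\{\text{inversions}\}.
\]

\begin{lemma}\label{lem.normal}
Let $D$ be a crossingless stated diagram that runs through the band of $b_k$ in $n_k$
parallel strands. Then $D$ is a linear combination of $\cup$-products $D'$ of $n_1$
stated copies of $b_1$, then $n_2$ stated copies of $b_2$, and so on. Each $D'$ has the
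degree of $D$, and its coefficient lies in $A^{w(D')-w(D)}R_0$.
\end{lemma}

\begin{proof}
Remove all inversions by (R3). In each half-disc, remove circles and arcs with both
ends on the boundary edge, innermost first. Then cut by (R2) the arcs that return to
the bands, starting with those nearest the boundary edge and creating no inversions.
Only copies of the $b_k$ remain, and (R3) puts them in the required height order.

Every step preserves the degree. Removing a circle, applying (R1), applying (R2) and
applying (R3) change $w$ by $0$, $-\frac12$, $\frac12$ and $\pm1$. The corresponding
coefficients lie in $R_0$, $A^{-1/2}R_0$, $A^{1/2}R_0$ and $AR_0$.
\end{proof}

In particular, $\Sk(F)$ is spanned by the twisted products of stated arcs $b_k$ in
which the corner arcs come last.

\subsection{Corner reduction}

An endpoint near a puncture $p$ lies either \emph{before} or \emph{after} $p$. Call it
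a \emph{head} if it is before $p$ with state $+$ or after $p$ with state $-$, and a
\emph{tail} otherwise. Let $\kappa_{\mu\nu}$ be the corner arc with state $\mu$ before
$p$ and $\nu$ after $p$. Give it the value
\[
\val{\kappa_{+-}}=0,\qquad \val{\kappa_{++}}=\tau,\qquad
\val{\kappa_{--}}=\tau^{-1},\qquad \val{\kappa_{-+}}=1 .
\]
Let $\II$ be the left ideal, for the twisted product, generated by all
$\kappa-\val\kappa$. Write $\equiv$ for congruence modulo $\II$.

\begin{lemma}\label{lem.corner}
Let $\beta\in\Sk(F)$.
\begin{itemize}
\item[(a)] If a stated corner arc $\kappa$ has a head, then
$\kappa\cdot\beta\equiv\val\kappa\beta$.
\item[(b)] Let $c$ be an arc with one end before $p$, whose other end lies on another
boundary circle and has a fixed state. Let $c'$ be obtained by sliding the first end
past $p$. With subscripts recording whether this end is a head or a tail,
\[
c_{\mathrm h}\cdot\beta\equiv\tau\,c'_{\mathrm h}\cdot\beta,\qquad
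c_{\mathrm t}\cdot\beta\equiv\tau\,c'_{\mathrm t}\cdot\beta
+A\,c'_{\mathrm h}\cdot\kappa_{-+}\cdot\beta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\beta$ be a diagram, with degrees $d_1$ and $d_2$ on the edges before and
after $p$. Draw $\kappa$ disjoint from $\beta$ and lower its ends by (R3). The end
before $p$ is the last endpoint of its edge, and the end after $p$ is the first. So a
head passes another endpoint at the cost of a power of $A$. For a tail there may be a
second term, in which it has become a head.

Consequently a diagram containing $\kappa_{+-}$, which has two heads, lies in $\II$
whatever the heights of these heads. This settles the case $\kappa=\kappa_{+-}$. For
$\kappa=\kappa_{ss}$ it disposes of all the second terms, leaving
$\kappa\cup\beta\equiv A^{s(d_1-d_2)}\beta\cup\kappa$. Since
$\omega(d(\kappa),d(\beta))=s(d_2-d_1)$, this says $\kappa\cdot\beta\equiv\beta\cdot\kappa$.

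(b) Use subscripts for states, and cut $c_\mu$ at the edge after $p$. By (R2)
and~\eqref{eq.dot},
\[
c_\mu=A^{1/2}c'_-\cup\kappa_{\mu+}-A^{5/2}c'_+\cup\kappa_{\mu-}
=A^{(1-\mu)/2}c'_-\cdot\kappa_{\mu+}-A^{(5+\mu)/2}c'_+\cdot\kappa_{\mu-}.
\]
Multiply by $\beta$ on the right, apply (a), and use $-A^2\tau^{-1}=\tau$.
\end{proof}

\subsection{The even skein module}

A framed link $L\subset M$ that vanishes in $H_1(M;\Z/2)$ has Barrett's invariant
$\sigma(L)\in\Z/2$~\cite{Bar}. It is zero on trivial links, and it changes when a
crossing is smoothed in either way. The \emph{even skein module} $\Sk^\ev(M)$ is the
$R_0$-span of the elements $A^{\sigma(L)}L$.

\begin{lemma}\label{lem.span}
Suppose that $M$ is obtained from a thickened connected surface $F$ by attaching 2- and
3-handles. Then $\Sk^\ev(M)$ is spanned over $R_0$ by crossingless diagrams that bound
compact subsurfaces of $F$.
\end{lemma}

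\begin{proof}
Draw $L$ on $F$. The kernel of $H_1(F;\Z/2)\to H_1(M;\Z/2)$ is spanned by attaching
circles, so after handle slides the diagram vanishes in $H_1(F;\Z/2)$. Each complete
resolution then bounds a subsurface. Cutting that subsurface into discs is a sequence
of saddle moves. A saddle move exchanges the two smoothings of a crossing, so it
preserves $\sigma$. Hence the resolutions have $\sigma=0$, and $\sigma(L)$ is the parity
of the number of crossings. The Kauffman expansion of $A^{\sigma(L)}L$ therefore
involves only even powers of $A$.
\end{proof}

\section{Quantum trace map}

Here we recall the trace and its target, and show that the trace respects the even
parts. Fix an ideal triangulation $\tri$ of $M$ with $N$ tetrahedra.

\subsection{The quantum gluing module}

Give $\Z^{3N}$ one coordinate for each pair of opposite edges in a tetrahedron. Let
$\Delta_j$ be the vector with $(1,1,1)$ in the $j$th block and zeros elsewhere. The
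quantum torus $\TT$ is spanned over $R$ by the Weyl-ordered monomials $[z^u]$,
$u\in\Z^{3N}$, subject to
\[
[z^u][z^v]=A^{\omega(u,v)/2}[z^{u+v}],\qquad [z^{\Delta_j}]=\tau .
\]
Its generators are the \emph{shapes} $z_j,z_j',z_j''$. Capital letters denote squares,
so $[Z^S]=[z^{2S}]$ and $ZZ'=-qZ''^{-1}$. Let $\LL$ be the quotient of $\TT$ by the left
ideal generated by the \emph{Lagrangians} $Z_j^{-1}+Z_j''-1$. The vector $1\in\LL$ is
also killed by their cyclic permutations, since $Z'^{-1}+Z-1=-Z(Z^{-1}+Z''-1)$.

Let $E_i\in\Z^{3N}$ count the shapes around the $i$th edge. Let $\DD$ be the lattice
spanned by the $\Delta_j$, and $Q$ the lattice spanned by $\DD$ and the $E_i$. The form
$\omega$ vanishes on $Q$~\cite{NZ}. There is a linear function $\chi:Q\to\Z$, the formal
Euler characteristic, with $\chi(E_i)=-2$ and $\chi(\Delta_j)=-1$~\cite{GHHR}. Hence
\[
u\longmapsto\eps^u=\tau^{\chi(u)}[z^u]
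\]
is an isomorphism from $Q/\DD$ onto a group $\Lambda$ of units of $\TT$, and $\Lambda$
contains no scalar other than $1$. It is generated by the elements
$\eps_i=-q^{-1/2}[z^{E_i}]$. The \emph{quantum gluing module} is its module of
coinvariants,
\[
\GG(\tri)=\LL_\Lambda=\LL\Big/\sum_i(\eps_i-1)\LL .
\]

Let $\TT^\ev$ be the $R_0$-span of the $[Z^S]$, and let $\GG^\ev(\tri)$ be its image in
$\GG(\tri)$. Let $\LL^\ev$ be the quotient of $\TT^\ev$ by its left ideal generated by the
Lagrangians. Write $\Lambda^2$ for the group generated by the elements $g_i=\eps_i^2$.

The monomials $\ii^aA^{b/2}[z^u]$ form a group, and those in $\TT^\ev$ form a subgroup.
With $y$ running over coset representatives, $\TT=\bigoplus y\TT^\ev$, and so
\begin{equation}\label{eq.sum}
\LL=\bigoplus_y y\LL^\ev .
\end{equation}
We shall twice use the following observation, which holds because two faces of a
tetrahedron differ by two pairs of opposite edges.
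\begin{itemize}
\item[($*$)] Put integers on the edges of a tetrahedron. The three sums over opposite
edges have equal parity if and only if the four sums over faces do.
\end{itemize}

\begin{lemma}\label{lem.coinv}
The natural map $(\LL^\ev)_{\Lambda^2}\to\GG^\ev(\tri)$ is an isomorphism.
\end{lemma}

\begin{proof}
We first show that $\Lambda\cap\TT^\ev=\Lambda^2$. Suppose that $\eps^u\in\TT^\ev$, with
$u=\sum k_iE_i$. By ($*$) and connectedness, the sums of the $k_i$ over all faces have
one parity. Adding $1$ to every $k_i$ does not change $\eps^u$, so we may take these sums
even. Then $k$ is a mod 2 cocycle on $(M,\partial M)$. By~\eqref{H}, the map
$H^0(\partial M;\Z/2)\to H^1(M,\partial M;\Z/2)$ is onto. So $k$ is congruent mod 2 to a
sum of vectors $n^h$, where $n^h_i$ counts the ends of the $i$th edge on the cusp $h$.
Each triangle of that cusp contributes one $\Delta_j$ to $\sum_in_i^hE_i$, so this vector
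lies in $\DD$. Thus $u\in2Q+\DD$, as required.

Now $\Lambda$ permutes the summands in~\eqref{eq.sum}, and the stabilizer of $\LL^\ev$ is
$\Lambda^2$. Send $gx$ to $x$ for $g\in\Lambda$ and $x\in\LL^\ev$, and send the other
summands to zero. This defines a $\Lambda$-invariant map $\LL\to(\LL^\ev)_{\Lambda^2}$,
which provides the inverse.
\end{proof}

\subsection{The dual surface and the trace}

The \emph{dual surface} $\Sigma$ is the frontier of a regular neighborhood of
$\partial M$ and the edges of $\tri$. Its upward direction points toward $\partial M$,
and $M$ is obtained from $\Sigma\times[-1,1]$ by attaching 2- and 3-handles. The surface
meets each face in a \emph{face circle}, which we puncture at the three corners of the
face. It meets the $j$th tetrahedron in a four-holed sphere, the \emph{lantern}
$\mathbb L_j$.

A \emph{standard arc} $a$ of a lantern goes around an edge of the tetrahedron and
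carries the shape $z_a$ of that edge. With states $\mu,\nu$, its value is
$\val{a}=\delta_{\mu\nu}z_a^{-\mu}$. The six standard arcs cut the lantern into four
hexagons, which are the triangles of the cusp triangulation with their corners cut off.
Seen from above, $z,z',z''$ occur counterclockwise around each hexagon. Let $\Theta$ be
the splitting along all face circles. The definition of the trace is contained in the
next statement.

\begin{theorem}[\cite{GY1}]\label{thm.GY}
There is an $R$-linear map $\pi:\bigotimes_j\Sk(\mathbb L_j)\to\LL$, a tensor product of
maps for the single lanterns, that vanishes on $\II$ and sends a twisted product of
stated standard arcs to the product of their values. For a link diagram $D$ on $\Sigma$,
the element $\ttr(D)=\pi(\Theta(D))$ is unchanged by isotopies across the punctures. Its
image $\qtr_\tri(D)$ in $\GG(\tri)$ depends only on the class of $D$ in $\Sk(M)$.
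\end{theorem}

Removing a disc from each hexagon turns a lantern into a surface as in
Section~\ref{sub.normal}, whose arcs are the standard arcs and the corner arcs. By
Lemma~\ref{lem.normal}, it follows that for all $\beta$, all stated standard arcs $a$ and
all stated corner arcs $\kappa$,
\begin{equation}\label{eq.rules}
\pi(a\cdot\beta)=\val a\,\pi(\beta),\qquad \pi(\beta\cdot\kappa)=\val\kappa\,\pi(\beta).
\end{equation}

\subsection{The trace of an even link}

Let $F_\tri$ be $\Sigma$ minus the punctures and a disc in each hexagon. Call a diagram
\emph{even} if it is crossingless and bounds a compact subsurface of $F_\tri$. Even
diagrams span $\Sk^\ev(M)$ by Lemma~\ref{lem.span}.

\begin{proposition}\label{prop.even}
If $D$ is even, then $\ttr(D)\in\LL^\ev$. Hence $\qtr_\tri(\Sk^\ev(M))\subset\GG^\ev(\tri)$.
\end{proposition}

\begin{proof}
The diagram meets each boundary edge $e$ in an even number $r_e$ of points, and it runs
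through each band an even number $n_k$ of times. Recall that $\binom n2\equiv n/2\pmod2$
for even $n$.

Let $D_s$ be a term of $\Theta(D)$. Its states add up to a multiple of $4$. Each pair of
points on $e$ gives an inversion on exactly one side of the cut, so
$w(D_s)=\sum_e\bigl(r_e/2+\binom{r_e}2\bigr)$ is even. Let $D'$ be a product supplied by
Lemma~\ref{lem.normal}. Two parallel arcs of $D'$ give an inversion at exactly one end,
and two different bands give an even number of inversions. So $w(D')$ is congruent to
$\sum_k\bigl(n_k/2+\binom{n_k}2\bigr)$ mod 2, and is even. Thus the coefficient of $D'$
lies in $R_0$.

Group the factors of $D'$ into consecutive pairs of parallel arcs. Each pair has even
degree on every boundary edge. Changing $\cup$ to the twisted product between pairs
therefore costs a power of $A^2$. By~\eqref{eq.rules}, a pair with nonzero value
contributes as follows.
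\begin{itemize}
\item Two standard arcs give $1$ or $Z_a^{\pm1}$.
\item Two corner arcs, both or neither of which are $\kappa_{-+}$, give $1$ or
$\tau^{\pm2}$.
\item The arc $\kappa_{-+}$ paired with $\kappa_{++}$ or $\kappa_{--}$ gives
$A^{\pm1}\tau^{\pm1}\in\ii R_0$.
\end{itemize}
The sum of the four states is $2$ mod $4$ in the last case and $0$ mod $4$ in the others.
So the last case occurs an even number of times, and $\pi(D')\in\LL^\ev$.
\end{proof}

\section{Change of triangulation}\label{sec.moves}

We now construct $\phi_{3,2}$ and $\phi_{2,0}$ and compare them with the trace. A
subscript $n$ on $\TT$, $\LL$, $\Lambda$ or $\Sigma$ refers to $\tri_n$. In both moves,
$\eps_0$ and $g_0=\eps_0^2$ belong to the edge that the move removes.

\subsection{The 3--2 move}

The move takes place in a bipyramid. Call the shapes of its tetrahedra $z,w$ in $\tri_2$
and $v,x,y$ in $\tri_3$, with $\eps_0=\tau^{-2}vxy$. Label them so that the six lateral
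and three equatorial edges of the bipyramid carry the following products.
\[
\begin{array}{c|cccccc|ccc}
\tri_2 & z & z' & z'' & w & w' & w'' & zw & z'w'' & z''w'\\ \hline
\tri_3 & v''x' & x''y' & y''v' & x''v' & v''y' & y''x' & y & v & x
\end{array}
\]
Let $\phi$ send $z,z'',w,w''$ to the entries below them, send $z',w'$ to $\eps_0$ times
the entries below them, and fix the other shapes. The lateral entries of the second row
commute with $\eps_0$ and obey the commutation relations of the first row. The factors
$\eps_0$ ensure that $[zz'z'']$ and $[ww'w'']$ go to $\tau$. So $\phi:\TT_2\to\TT_3$ is an
algebra homomorphism whose image commutes with $\eps_0$. Also
$\phi(zw)=\eps_0^{-1}y$, $\phi(z'w'')=v$ and $\phi(z''w')=x$. Thus, up to powers of
$\eps_0$, the map $\phi$ takes the first row to the second, and each $\eps_i$ of $\tri_2$
to the corresponding element for $\tri_3$.

\begin{proposition}\label{prop.32}
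The map $\phi$ induces $\phi_{3,2}:\GG(\tri_2)\to\GG(\tri_3)$, which preserves the even
parts and satisfies $\phi_{3,2}\circ\qtr_{\tri_2}=\qtr_{\tri_3}$.
\end{proposition}

\begin{proof}
The quotient $\overline\LL=\LL_3/(\eps_0-1)\LL_3$ is a $\TT_2$-module through $\phi$. In
$\LL_3$ we compute
\begin{align*}
\phi(Z^{-1}+Z''-1)\cdot1&=\bigl(V''^{-1}(1-X)+V'(1-Y^{-1})-1\bigr)\cdot1\\
&=-(V''^{-1}X+V'Y^{-1})\cdot1=(g_0-1)V'Y^{-1}\cdot1 .
\end{align*}
Exchanging $V$ and $X$ treats the Lagrangian of $w$. We obtain a $\TT_2$-module map
$\LL_2\to\overline\LL$, and hence $\phi_{3,2}$. It preserves the even parts because
$\phi(\TT_2^\ev)\subset\TT_3^\ev$.

Inside the bipyramid, $\Sigma_2$ is a six-holed sphere. Nine arcs $b$, one around each
edge of the bipyramid, cut it into five discs. The surface $\Sigma_3$ arises by joining
the two polar discs with a tube. So a neighborhood $F$ of the nine arcs and the six
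boundary circles lies in both surfaces, away from the punctures of the inner faces. Every
link has a diagram on $\Sigma_2$ that meets the bipyramid within $F$, and this is also a
diagram of the link on $\Sigma_3$.

Outside the bipyramid the two state sums coincide. Inside, they are given by maps $\pi_2$
and $\pi_3$ on $\Sk(F)$, which split along the inner faces and then apply $\pi$. In
$\tri_n$ the arc $b$ is a chain of one or two standard arcs in different lanterns. Since
splitting is multiplicative, $\pi_n$ satisfies~\eqref{eq.rules} with
$\val{b}=\delta_{\mu\nu}\zeta^{-\mu}$, where $\zeta$ is the entry of the table for $b$ and
$\tri_n$. Therefore $\phi\circ\pi_2$ and $\pi_3$ agree modulo $\eps_0-1$ on products of
stated arcs $b$ followed by corner arcs. These span $\Sk(F)$ by Lemma~\ref{lem.normal}.
\end{proof}

\subsection{The 2--0 move}

The triangulation $\tri_2$ is obtained from $\tri_0$ by opening two distinct faces
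$f_1,f_2$ with a common edge, and inserting a pillow of two tetrahedra with shapes $z,w$.
The inner edge of the pillow gives $g_0=q^{-1}ZW$. The common edge splits into two edges,
which receive $z$ and $w$; let $g'$ and $g''$ be their generators of $\Lambda_2^2$. Of the
other two sides of each $f_k$, one receives $z''w'$ and the other $z'w''$.

Put $P=Z''W'$. It commutes with $g_0$, and the group $\Pi$ generated by $P$ and $g_0$
contains $Z'W''=g_0^{-1}P^{-1}$. In the module $\LL^\ev$ of the two pillow tetrahedra,
\[
P\cdot1=W'(1-Z^{-1})\cdot1=(W'+g_0^{-1}W''^{-1})\cdot1=1+(g_0^{-1}-1)W''^{-1}\cdot1 .
\]
Since $\Pi$ acts on the quotient by $g_0-1$, it follows that
\begin{equation}\label{eq.pillow}
p\cdot1-1\in(g_0-1)\LL^\ev\qquad\text{for all }p\in\Pi .
\end{equation}
Let $\Lambda'\subset\Lambda_2^2$ be generated by $g_0$, $g'g''$ and the $g_i$ of the
remaining edges. Its elements have the form $g\otimes p$ with $g\in\Lambda_0^2$ and
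$p\in\Pi$, and every $g\in\Lambda_0^2$ occurs.

\begin{proposition}\label{prop.20}
The rule $x\mapsto x\otimes1$ induces $\phi_{2,0}:\GG^\ev(\tri_0)\to\GG^\ev(\tri_2)$, and
$\phi_{2,0}\circ\qtr_{\tri_0}=\qtr_{\tri_2}$ on $\Sk^\ev(M)$.
\end{proposition}

\begin{proof}
Let $x\in\LL_0^\ev$ and $g\otimes p\in\Lambda'$. By~\eqref{eq.pillow}, we have
$gx\otimes1=(g\otimes p)(x\otimes1)=x\otimes1$ in $\GG(\tri_2)$. So $\phi_{2,0}$ is well
defined by Lemma~\ref{lem.coinv}.

Let $D$ be an even diagram on $\Sigma_0$, so that $\ttr(D)\in\LL_0^\ev$. Isotope it across
punctures until it crosses $f_1$ and $f_2$ only at the sides that receive $z''w'$. The
number of crossing points remains even. Continuing these strands through the pillow along
parallel standard arcs gives a diagram of the same link on $\Sigma_2$. If a term $x_s$ of
$\ttr(D)$ has state sum $2n$ on these strands, the corresponding term for $\tri_2$ is
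$x_s\otimes(z''w')^{-2n}=x_s\otimes P^{-n}$. By~\eqref{eq.pillow}, this equals
$x_s\otimes1$ in $\GG(\tri_2)$.
\end{proof}

\section{The 3d-index}

In this section we define $I_\tri$ and finish the proofs of both theorems. All
triangulations are now 1-efficient.

\subsection{The tetrahedron index}

The function $J_\Delta:\Z^3\to\ser$ is determined by
\begin{gather*}
J_\Delta(a,0,c)=\sum_{n\ge\max(0,-c)}(-1)^n
\frac{q^{n(n+1)/2+na+ac/2}}{(q;q)_n(q;q)_{n+c}},\\
J_\Delta(a+s,b+s,c+s)=(-q^{1/2})^{-s}J_\Delta(a,b,c).
\end{gather*}
It is symmetric in its three arguments and satisfies~\cite{DGG,Ga,GHRS}
\begin{gather}
q^{(c-b)/2}J_\Delta(a+1,b,c)+q^{(a-b)/2}J_\Delta(a,b,c-1)=J_\Delta(a,b,c),\label{eq.rec}\\
\sum_{k\in\Z}q^kJ_\Delta(k,c+d,a+e)J_\Delta(k,a+f,b+d)J_\Delta(k,b+e,c+f)
=J_\Delta(a,b,c)J_\Delta(d,e,f),\label{eq.pent}\\
\sum_{k\in\Z}q^kJ_\Delta(k-n,b,c)J_\Delta(k,b,c)=\delta_{n,0}.\label{eq.quad}
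\end{gather}
For $S\in\Z^{3N}$, let $J(S)$ be the product of $J_\Delta$ over the blocks of $S$. Put
\[
\ell([Z^S])=J(-S).
\]
The translation rule makes $\ell$ well defined on $\TT^\ev$. Identity~\eqref{eq.rec} says
that $\ell([Z^S](Z_j^{-1}+Z_j''-1))=0$. So $\ell$ is an $R_0$-linear map $\LL^\ev\to\ser$.

\subsection{Definition and convergence}

For $x\in\LL^\ev$ define
\begin{equation}\label{eq.index}
I_\tri(x)=\sum_{g\in\Lambda^2}\ell(gx).
\end{equation}
Writing $g=\eps^{-2S}$ gives the formula of~\cite{GY2},
\begin{equation}\label{eq.index2}
I_\tri([Z^{S_0}])=\sum_{S\in Q/\DD}(-q^{1/2})^{-\chi(S)}q^{\omega(S_0,S)/2}J(S-S_0).
\end{equation}
For $S_0=0$ this is the ordinary index at the zero class. It converges, meaning that the
degrees of its terms tend to infinity, because $\tri$ is
1-efficient~\cite[Theorems~1.1 and~1.2]{GHRS}.

\begin{proposition}\label{prop.conv}
The sum~\eqref{eq.index} converges for every $x$ and defines $I_\tri:\GG^\ev(\tri)\to\ser$.
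\end{proposition}

\begin{proof}
Call $U\in\N^{3N}$ \emph{reduced} if each block has a zero entry. Then $J(U)$ begins in
$q^{1/2}$-degree $\delta(U)=\frac12U^t|\Omega|U$, where $|\Omega|$ is the matrix of absolute
values. The terms of~\eqref{eq.index2} are indexed by the reduced vectors $U$ with
$U+S_0\in Q$, and their degrees are
\[
\deg_{S_0}(U)=-\chi(U+S_0)+\omega(S_0,U)+\delta(U).
\]
By Dickson's lemma, a subset of $\N^{3N}$ has finitely many minimal elements. So each such
$U$ is $U_0+S$, where $U_0$ belongs to a fixed finite set of such vectors and $S\in Q$ is
reduced. Since $\omega(U_0+S_0,S)=0$,
\[
\deg_{S_0}(U_0+S)=\deg_{S_0}(U_0)+\deg_0(S)+U_0^t(|\Omega|-\Omega)S
\ \ge\ \deg_{S_0}(U_0)+\deg_0(S).
\]
As $\deg_0(S)\to\infty$, the sum converges. It is $\Lambda^2$-invariant by construction, so
it descends to $\GG^\ev(\tri)$ by Lemma~\ref{lem.coinv}.
\end{proof}

\begin{remark}
The linear term $\omega(S_0,S)$ can be negative, and the cross term of $\delta$ is what
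compensates for it. This linear term is absent from the last step of the corresponding
estimate in the June 2024 version of~\cite{GY2}.
\end{remark}

\subsection{Compatibility with the moves}

\begin{proposition}\label{prop.moves}
We have $I_{\tri_3}\circ\phi_{3,2}=I_{\tri_2}$ and $I_{\tri_2}\circ\phi_{2,0}=I_{\tri_0}$.
\end{proposition}

\begin{proof}
In each case we sum~\eqref{eq.index} first over the powers of $g_0$.

For the 3--2 move, take $\xi=[Z^{-(a,b,c)}W^{-(d,e,f)}]$ times a monomial in the other
tetrahedra. The elements of $g_0^{\Z}\phi(\xi)$ are that monomial times
\begin{equation}\label{eq.coset}
q^k\bigl[V^{-(k,c+d,a+e)}X^{-(k,a+f,b+d)}Y^{-(k,b+e,c+f)}\bigr],\qquad k\in\Z .
\end{equation}
So~\eqref{eq.pent} gives $\sum_k\ell(g_0^k\phi(\xi))=\ell(\xi)$. The map
$(g,k)\mapsto g_0^k\phi(g)$ from $\Lambda_2^2\times\Z$ to $\Lambda_3^2$ is onto. It is also
injective, because~\eqref{eq.coset} is a scalar only if $a=b=c$ and $d=e=f$, and
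$\Lambda_2$ contains no scalar but $1$. Taking $\xi=gx$ and summing over $g$ proves the
first formula.

For the 2--0 move, $\Lambda_2^2$ is generated by $\Lambda'$ and $g'$. The pillow factor of
an element of $g'^n\Lambda'$ is a scalar multiple of some $g_0^k[Z^nP^m]$.
By~\eqref{eq.quad},
\[
\sum_k\ell\bigl(g_0^{-k}[Z^nP^m]\bigr)
=\sum_kq^kJ_\Delta(k-n,0,-m)J_\Delta(k,-m,0)=\delta_{n,0}.
\]
Hence only the cosets of $g_0^\Z$ in $\Lambda'$ contribute to $I_{\tri_2}(x\otimes1)$, and
the coset of $g\otimes p$ contributes $\ell(gx)$. These cosets correspond bijectively to the
elements $g\in\Lambda_0^2$. Indeed, $\Lambda_0$ has no nontrivial scalars, and an element
$1\otimes g_0^kP^m$ of $\Lambda'$ commutes with $g'$, which forces $m=0$.
\end{proof}

Propositions~\ref{prop.even}, \ref{prop.32}, \ref{prop.20}, \ref{prop.conv}
and~\ref{prop.moves} together prove Theorem~\ref{thm.2}.

\subsection{Peripheral curves}

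Orient $\partial M$ as seen from the cusps. The \emph{turning vector} in $\Z^{3N}$ of an
oriented normal curve on $\partial M$ counts the corners that it cuts off, with sign $+$ for
a corner on its left and $-$ for one on its right.

On each cusp, the dual graph of the cusp triangulation contains a spine of the torus that
is a theta graph. Orient its three cycles so that $\gamma_1+\gamma_2+\gamma_3=0$. Each
cycle visits each triangle at most once. Their turning vectors cancel along the edges of
the theta graph, and the two vertices leave a sum of the form $\Delta_j-\Delta_{j'}$. Extend
the turning vectors of the cycles $\gamma_1,\gamma_2$ linearly to $\gamma\mapsto C_\gamma$
on $H_1(\partial M;\Z)$, and put $m_\gamma=[z^{C_\gamma}]$. For each of the three cycles,
$m_\gamma$ is then the monomial of its own turning vector.

By~\cite{NZ}, $\omega(C_\gamma,Q)=0$ and $\omega(C_\gamma,C_{\gamma'})=2\,\gamma\cdot\gamma'$.
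So the $m_\gamma$ commute with $\Lambda$, and the quantum torus $\TT_\partial$, with product
$m_\gamma m_{\gamma'}=A^{\gamma\cdot\gamma'}m_{\gamma+\gamma'}$, acts on $\GG(\tri)$. Sending a
simple closed curve $K_\gamma$ to $m_\gamma+m_{-\gamma}$ embeds $\Sk(\partial M)$ in
$\TT_\partial$~\cite{FG}. The curves $K_{\gamma_1},K_{\gamma_2},K_{\gamma_3}$ generate the
skein algebra of their torus~\cite{BP}.

\begin{theorem}\label{thm.peri}
The quantum trace $\qtr_\tri:\Sk(M)\to\GG(\tri)$ is $\Sk(\partial M)$-linear.
\end{theorem}

\begin{proof}
We begin with one arc. Let $c$ be a stated arc in a hexagon that cuts off a corner with
shape $z_c$ and ends near the two adjacent punctures. Let $t(c)+1$ be the number of its ends
that lie before their punctures. We claim that for all $\beta$,
\begin{equation}\label{eq.arc}
\pi(c\cdot\beta)=
\begin{cases}
0&\text{if $c$ has two heads},\\
\tau^{t(c)}z_c^{\pm1}\,\pi(\beta)&\text{if $c$ has exactly one head}.
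\end{cases}
\end{equation}
The sign is $+$ when $c$, directed toward its head, has the corner on its left.

The standard arc at this corner has one end before a puncture and one end after a puncture.
Run from the former to the latter, it has the corner on its left. So for this arc the claim
is~\eqref{eq.rules}. By Lemma~\ref{lem.corner}(b), the claim survives sliding an end across
its puncture in either direction. The extra term in that lemma arises only when the moving
end is a tail. The other end is then a head, so the extra term begins with an arc with two
heads, and it vanishes.

Now let $\gamma$ be one of the cycles $\gamma_i$, drawn in the hexagons. It passes each
puncture at most once. Fix a direction on every face circle, and let $K_\gamma$ cross the
circle just ahead of the puncture in that direction. Then each boundary edge is crossed at
most once. Hence $\Theta(K_\gamma)$ is a sum, over states, of products
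$c_1\cup\dots\cup c_k$ whose factors commute for $\cup$. The action of $K_\gamma$ stacks it
above a diagram $\alpha$, and
\[
\ttr(K_\gamma\cup\alpha)=\pi(\Theta(K_\gamma)\cdot\beta),\qquad\beta=\Theta(\alpha).
\]

Each crossing point gives two endpoints with the same state, one before the puncture and one
after it. Exactly one of them is a head. So the $k$ arcs have $k$ heads in all, and
$\sum t(c_i)=0$. If some arc has two heads, we put it first, and the term vanishes
by~\eqref{eq.arc}. Otherwise every arc has one head, and the heads orient $K_\gamma$. Just two
states remain, one for each orientation.

Fix one of them and let $m=m_{\pm\gamma}$ be the corresponding monomial. It is the
Weyl-ordered product of the factors $\zeta_i=z_{c_i}^{\pm1}$ in~\eqref{eq.arc}. For some
$r,r'\in\frac12\Z$ we have
\[
c_1\cup\dots\cup c_k=A^{r}c_1\cdots c_k=A^{-r}c_k\cdots c_1,\qquad
\zeta_1\cdots\zeta_k=A^{r'}m,\qquad \zeta_k\cdots\zeta_1=A^{-r'}m .
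\]
By~\eqref{eq.arc}, the term equals both $A^{r+r'}m\,\pi(\beta)$ and $A^{-r-r'}m\,\pi(\beta)$,
and this holds for any $\beta$, in particular $\beta=1$. The vector $1\in\LL$ is not
$R$-torsion, by~\eqref{eq.sum} and $\ell(1)\ne0$. Hence $r+r'=0$. This proves
$\ttr(K_\gamma\cup\alpha)=(m_\gamma+m_{-\gamma})\ttr(\alpha)$ for a set of generators of
$\Sk(\partial M)$.
\end{proof}

\begin{lemma}\label{lem.K}
For $\gamma\in\KK$ there is $u\in Q$ such that $C_\gamma+u\in2\Z^{3N}$ and $\chi(u)$ is even.
\end{lemma}

\begin{proof}
Represent $\gamma$ by copies of the basis cycles. It bounds mod 2 in the spine dual to $\tri$.
So after adding the loops around some set $\mathcal E$ of edges, we have a family of curves
that crosses every face an even number of times. Apply ($*$) to the numbers of arcs around the
six edges of the $j$th tetrahedron. It shows that the $j$th block of
$C_\gamma+\sum_{i\in\mathcal E}E_i$ has entries of one parity $t_j\in\{0,1\}$. Modulo 2,
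$\sum t_j$ is the total number of arcs. This is the number of face crossings, which is even.
Take $u=\sum_{i\in\mathcal E}E_i+\sum t_j\Delta_j$.
\end{proof}

In this notation, the Dimofte--Gaiotto--Gukov index of $\gamma\in\KK$ is
\begin{equation}\label{eq.DGG}
I^{\mathrm{DGG}}_\tri(\gamma)=\sum_{S\in(Q-u/2)/\DD}(-q^{1/2})^{-\chi(S)}J(S-C_\gamma/2),
\end{equation}
with the sign convention for $\gamma$ used in~\cite{GY2}. When $\gamma$ is divisible by $2$ one
may take $u=0$, which gives the formula of~\cite[Sec.~4]{GHRS}. The general case is
in~\cite{GHHR}. For $\tri\in\mathcal X_M$, this series is $I^{\mathrm{DGG}}_M(\gamma)$.

\begin{proof}[Proof of Theorem~\ref{thm.1}]
By Theorem~\ref{thm.2}, the map $I_M=I_\tri\circ\qtr_\tri$ is the same for all
$\tri\in\mathcal X_M$. This gives (b).

Fix such a $\tri$. By Theorem~\ref{thm.peri}, the rule
$m_\gamma\otimes\alpha\mapsto m_\gamma\qtr_\tri(\alpha)$ defines a map
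$\TT_\partial\otimes_{\Sk(\partial M)}\Sk(M)\to\GG(\tri)$. For $\gamma\in\KK$, choose $u$ as in
Lemma~\ref{lem.K} and write $C_\gamma+u=2S_0$. On $\GG(\tri)$ the element $m_\gamma$ acts as
\[
\eps^um_\gamma=(-q^{1/2})^{\chi(u)/2}[Z^{S_0}]\in\TT^\ev .
\]
So the map sends $\Sk^\ev_\partial(M)$ into $\GG^\ev(\tri)$, and composing with $I_\tri$ extends
$I_M$. Finally, $\omega(S_0,Q)=0$. Hence~\eqref{eq.index2}, after the substitution
$S\mapsto S+u/2$, identifies $I_M(m_\gamma\otimes\emptyset)$ with~\eqref{eq.DGG}. This gives (a).
\end{proof}

\begin{thebibliography}{GHRS}

\bibitem[AGLR]{AGLR} P.~Agarwal, D.~Gang, S.~Lee and M.~Romo,
\emph{Quantum trace map for 3-manifolds and a `length conjecture'}, arXiv:2203.15985.

\bibitem[Bar]{Bar} J.~W.~Barrett, \emph{Skein spaces and spin structures},
Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 267--275.

\bibitem[BP]{BP} D.~Bullock and J.~H.~Przytycki,
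\emph{Multiplicative structure of Kauffman bracket skein module quantizations},
Proc. Amer. Math. Soc. \textbf{128} (2000), 923--931.

\bibitem[CK]{CK} Q.~Chen and A.~Kricker, \emph{On 3d quantum trace maps}, arXiv:2606.13268.

\bibitem[CL]{CL} F.~Costantino and T.~T.~Q.~L\^e, \emph{Stated skein algebras of surfaces},
J. Eur. Math. Soc. \textbf{24} (2022), 4063--4142.

\bibitem[DGG]{DGG} T.~Dimofte, D.~Gaiotto and S.~Gukov, \emph{3-manifolds and 3d indices},
Adv. Theor. Math. Phys. \textbf{17} (2013), 975--1076.

\bibitem[FG]{FG} C.~Frohman and R.~Gelca, \emph{Skein modules and the noncommutative torus},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem[Ga]{Ga} S.~Garoufalidis,
\emph{The 3D index of an ideal triangulation and angle structures},
Ramanujan J. \textbf{40} (2016), 573--604.

\bibitem[GHHR]{GHHR} S.~Garoufalidis, C.~D.~Hodgson, N.~R.~Hoffman and J.~H.~Rubinstein,
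\emph{The 3D-index and normal surfaces}, Illinois J. Math. \textbf{60} (2016), 289--352.

\bibitem[GHRS]{GHRS} S.~Garoufalidis, C.~D.~Hodgson, J.~H.~Rubinstein and H.~Segerman,
\emph{1-efficient triangulations and the index of a cusped hyperbolic 3-manifold},
Geom. Topol. \textbf{19} (2015), 2619--2689.

\bibitem[GY1]{GY1} S.~Garoufalidis and T.~Yu, \emph{A quantum trace map for 3-manifolds},
arXiv:2403.12424.

\bibitem[GY2]{GY2} S.~Garoufalidis and T.~Yu,
\emph{The 3d-index of the 3d-skein module via the quantum trace map}, arXiv:2406.04918.

\bibitem[L\^e]{Le} T.~T.~Q.~L\^e, \emph{Triangular decomposition of skein algebras},
Quantum Topol. \textbf{9} (2018), 591--632.

\bibitem[LY]{LY} T.~T.~Q.~L\^e and T.~Yu,
\emph{Quantum traces and embeddings of stated skein algebras into quantum tori},
Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[NZ]{NZ} W.~D.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds},
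Topology \textbf{24} (1985), 307--332.

\bibitem[PP1]{PP1} S.~Panitch and S.~Park, \emph{3d quantum trace map}, arXiv:2403.12850.

\bibitem[PP2]{PP2} S.~Panitch and S.~Park,
\emph{Compatibility of quantum trace and UV-IR maps}, arXiv:2509.09100.

\end{thebibliography}
\end{document}
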